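\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\add}{a_{\rm dd}}
\newcommand{\gdd}{g_{\rm dd}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bR}{{\bf R}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\nb}{\bar n}

\begin{document}

\title{Comment on the instability threshold and the structured states\\ of a dipolar Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The metastable states of a harmonically trapped dipolar condensate are obtained from an asymptotic expansion for large particle number $N$. Martikainen {\it et al.} concluded that in a spherical trap the critical scattering length $a_c$ hardly depends on $N$, and that the density keeps a single peak down to $a_c$. We find that $a_c$ approaches the dipolar length as $c_1N^{-2/5}+c_2N^{-3/5}$, and give both coefficients for any trap. In every trap symmetric about the dipole axis, the spherical one included, the states next to the threshold are structured. Within a window of width $\propto N^{-4/5}$ they have a central dip and a number of concentric rings that grows as $N^{1/15}$. In a fixed trap without this symmetry no such window opens.
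\end{abstract}

\maketitle

Martikainen, Mackie, and Suominen~\cite{MMS} examined the collapse of a trapped dipolar condensate as the scattering length $a$ is lowered. For a spherical trap they placed the threshold between $0.92$ and $0.96$ times the dipolar length $\add=m\mu_0\mu^2/12\pi\hbar^2$, almost independently of $N$. They could not reproduce the structured states of G\'oral {\it et al.}~\cite{Goral}, and concluded that the density has one peak at and near the threshold.

It is now known that for $a<\add$ the energy is unbounded below~\cite{Bao}, although local minima exist for small $N$~\cite{BJ}. Biconcave local minima, which decay through angular modes, have been found numerically in isolated parameter regions of oblate traps~\cite{Ronen,Wilson,Lu}, and related states in flattened triaxial traps~\cite{Dutta}. The linear roton instability has been treated analytically for an infinite pancake~\cite{SSL} and for wide pancakes~\cite{JLS}, where concentric rings appear as a transient before collapse.

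In this Comment we determine the large-$N$ threshold to two orders for an arbitrary harmonic trap, and we solve the nonlinear problem in its neighborhood. The main finding is that stationary, metastable, structured states need neither an oblate trap nor a special aspect ratio. They exist for all sufficiently large $N$ in the very model of Ref.~\cite{MMS}. Throughout, metastable means a local minimum of the energy at fixed $N$, and $a_c$ is the lowest $a$ at which the Thomas-Fermi state, or a weakly modulated state bifurcating from it, is metastable.

The starting point is the Gross-Pitaevskii energy for dipoles along $z$ and trap frequencies $\omega_x,\omega_y,\omega_z$. The total interaction has the Fourier transform
\begin{equation}
\gdd\left(\frac{3q_z^2}{q^2}-1+\frac{a}{\add}\right),\qquad
\gdd=\frac{4\pi\hbar^2\add}{m}.
\end{equation}
At $a=\add$ the Thomas-Fermi density is exactly~\cite{TF}
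\begin{equation}
n_0\left[1-\frac{x^2/\kappa_x^2+y^2/\kappa_y^2+z^2}{Z^2}\right],
\label{TF}
\end{equation}
where $\kappa_x,\kappa_y$ depend only on the frequency ratios. We write $\kappa=\max(\kappa_x,\kappa_y)$. If $\omega_x=\omega_y=\omega_z/\gamma$, then $\kappa_x=\kappa_y$ solves~\cite{TF}
\begin{equation}
\frac{1+2\kappa^2}{(1-\kappa^2)^2}
-\frac{3\kappa^2\,{\rm artanh}\sqrt{1-\kappa^2}}{(1-\kappa^2)^{5/2}}
=\frac{2}{2+\gamma^2},
\end{equation}
which gives $\kappa=0.458$ for a spherical trap.

Let $\Omega^2=\omega_x^2+\omega_y^2+\omega_z^2$ and $\ell=(\hbar/m\Omega)^{1/2}$. The Laplacian of the Thomas-Fermi equation gives $6\gdd n_0=m\Omega^2Z^2$, and $N=8\pi n_0\kappa_x\kappa_yZ^3/15$. We define a small parameter $h$ and a control parameter $\eta$ by
\begin{equation}
h=\frac{2^{1/4}\ell}{Z}=2^{1/4}\left(\frac{\kappa_x\kappa_y\ell}{45N\add}\right)^{1/5},
\quad 1-\frac{a}{\add}=3h^2\eta .
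\label{h}
\end{equation}
With lengths in units of $Z$, density in units of $n_0$, and energy in units of $3\gdd n_0^2Z^3$,
\begin{equation}
E=\int\left[\frac{h^4}{8}\frac{|\nabla n|^2}{n}+Vn+\frac12\,n(P-h^2\eta)n\right]d^3r .
\label{E}
\end{equation}
Here $V$ is the trap and $P$ is the Fourier multiplier $q_z^2/q^2$. A nonuniform phase only adds energy, so it suffices to vary $n$.

The scale of the threshold can be read off from Eq.~(\ref{E}). A ripple with horizontal wave number $k/h$ must fit into the height of the cloud, so that $P\gtrsim h^2/k^2$. Its kinetic cost is of order $h^2k^2$. The attraction $h^2\eta$ therefore first wins at $k\sim1$ and $\eta\sim1$. We accordingly let $h\to0$ with $\eta=O(1)$ and the trap fixed.

We first need the unrippled solution $\nb$. In the bulk the terms $h^2\eta$ and $h^4$ are regular perturbations of Eq.~(\ref{TF}). The first deforms the ellipsoid by $O(h^2)$. The second contributes an energy $O(h^4\ln h)$~\cite{DPS}; since the remaining energy is quadratic in $n$, the resulting smooth deformation is at most $O(h^2|\ln h|^{1/2})$. We shall use only that both are smooth and $o(h)$.

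At the surface there is the usual healing layer~\cite{DPS}, of thickness $h^{4/3}$. In it $P$ acts as a contact repulsion, equal to the squared vertical component of the normal. This vanishes at the equator. At a distance $d$ from the equator the height of the cloud is of order $d^{1/2}$, so that $P\sim d$ and $n\sim d$, and the balance $h^4/d^2\sim d^2$ gives a rim of width $h$. In both regions $P\gg h^2\eta$. All terms of Eq.~(\ref{E}) except the attraction are convex in $n$, so neither region is unstable.

Each order of the bulk expansion requires only the inversion of $P$ for a slowly varying source. Hence $\nb$ is defined to all orders in $h$ on both sides of the ripple threshold. For $n=\nb+\sigma$ with $\int\sigma=0$, stationarity of $\nb$ gives the identity
\begin{align}
E[n]-E[\nb]&=\frac{h^2}{2}\int\sigma({\cal L}-\eta)\sigma
-\frac{h^4}{8}\int\frac{\nb F|\nabla F|^2}{1+F},\label{dE}\\
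{\cal L}\sigma&=-\frac{h^2}{4\nb}\nabla\cdot(\nb\nabla F)+\frac{P\sigma}{h^2},
\qquad F=\frac{\sigma}{\nb}.\nonumber
\end{align}
Thus $\nb$ is metastable until $\eta$ reaches the lowest eigenvalue $\eta_R$ of ${\cal L}$.

To locate $\eta_R$, we put $\brho=(x,y)$ and $\sigma=\varphi(z)e^{i\bk\cdot\brho/h}$. The cloud occupies $|z|<w$, where $w^2=1-x^2/\kappa_x^2-y^2/\kappa_y^2$. To leading order ${\cal L}\sigma=\Lambda\sigma$ becomes
\begin{equation}
L_k\varphi\equiv-\frac{\varphi''}{k^2}+\frac{k^2\varphi}{4(w^2-z^2)}=\Lambda\varphi .
\label{Lk}
\end{equation}

The boundary condition follows from writing $P\sigma=-\partial_z^2\Phi$ with $-\nabla^2\Phi=\sigma$. Inside the cloud $\Phi\simeq h^2\sigma/k^2$. Outside it is harmonic, so its normal derivative is $-k_t\Phi/h$ to leading order, where $k_t$ is the length of the projection of $\bk$ on the surface. Matching $\Phi$ and its normal derivative at $z=w$ gives
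\begin{equation}
\varphi=-\frac{h\,(1+|\nabla w|^2)\,\varphi'}
{\sqrt{k^2+|\bk\times\nabla w|^2}-i\bk\cdot\nabla w},
\label{Robin}
\end{equation}
and the mirror image holds at $z=-w$. The healing layer does not alter this condition. At the pole, for example, $P\sigma=\sigma-k^2\Phi/h^2$. The equation in the layer is then $(1+T)\sigma\simeq k^2\Phi/h^2$, where $T\ge0$ is the kinetic operator. Hence $\sigma=O(h)$ there, and $\partial_z\Phi\sim h^2$ changes across the layer by only $O(h^{7/3})$.

At $h=0$ we have $\varphi(\pm w)=0$. Rescaling $z$ shows that the lowest eigenvalue of Eq.~(\ref{Lk}) is $\lambda(k)/w^2$, where $\lambda(k)$ is its value on the axis. Since $\lambda\ge k^2/4+\pi^2/4k^2$, both long and short waves are stiff. For $w=1$ we substitute $\varphi=(1-z^2)f$ and obtain a spheroidal equation,
\begin{gather}
-(1-z^2)f''+4zf'+bz^2f=\nu f,\label{sph}\\
k^4=4(b-2-\nu),\qquad \lambda=b/k^2 .\label{param}
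\end{gather}
In the basis of Gegenbauer polynomials $C^{3/2}_{2j}(z)$, Eq.~(\ref{sph}) is tridiagonal, and its lowest eigenvalue obeys
\begin{equation}
\nu=\frac b5-\cfrac{8b^2/175}{10+\frac{7b}{15}-\nu-
\cfrac{40b^2/693}{28+\frac{19b}{39}-\nu-\cdots}} .
\end{equation}
For $b=4.8$, $5.0$, $5.2$ this gives $\nu=0.867020$, $0.899616$, $0.931966$. By Eq.~(\ref{param}) the minimum $\lambda_0=\lambda(k_0)$ lies at $b=4.984$, with
\begin{equation}
\lambda_0=1.7250,\quad k_0^2=2.8895,\quad
\alpha\equiv\tfrac12\lambda''(k_0)=1.150 .
\end{equation}
The power series solution of Eq.~(\ref{sph}) at this point is
\begin{equation}
f=1-0.44854z^2+0.07511z^4-0.00666z^6+0.00037z^8-\cdots,
\nonumber
\end{equation}
so that $\varphi'(1)=-1.2405$. With $I_{pq}=\int_{-1}^1(1-z^2)^pf^q\,dz$ and $K=\int_{-1}^1\varphi^2f'^2\,dz$, termwise integration gives
\begin{gather}
I_{22}=0.9461,\quad I_{12}=1.1296,\quad I_{13}=1.0523,\nonumber\\
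I_{14}=0.9868,\quad I_{24}=0.8547,\quad K=0.0756 .
\end{gather}
As a check, $\lambda'(k_0)=0$ requires $k_0^2I_{12}=2\lambda_0I_{22}$, and both sides equal $3.264$. The approximation $f=1$ gives $1.768$ instead of $\lambda_0$ and reproduces the pancake threshold of Ref.~\cite{SSL}.

The surface term was neglected in the analytical treatments of Refs.~\cite{SSL,JLS}. On the axis Eq.~(\ref{Robin}) reads $\varphi=\mp h\varphi'/k$ at $z=\pm1$. By Green's identity it shifts the eigenvalue by $h\lambda_1$, where
\begin{equation}
\lambda_1=-\frac{2\varphi'(1)^2}{k_0^3I_{22}}=-0.662 .
\end{equation}

The lowest vertical mode is separated from the others by a gap of order one. Its horizontal motion is therefore governed by a scalar WKB Hamiltonian $\Lambda(\brho,\bk)$, with $\brho=ih\nabla_\bk$~\cite{LF}. This function is smooth because the coefficients of Eqs.~(\ref{Lk}) and (\ref{Robin}) depend smoothly on $\brho$ and $\bk$. It is even in $\bk$ because ${\cal L}$ is real, and then even in $\brho$ by inversion symmetry. Its other $O(h)$ terms contain a horizontal gradient of $\nb$ and vanish on the axis. Near its minimum, therefore,
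\begin{equation}
\Lambda\simeq\lambda_0+h\lambda_1+\alpha(k-k_0)^2
+\lambda_0\left(\frac{x^2}{\kappa_x^2}+\frac{y^2}{\kappa_y^2}\right).
\label{symbol}
\end{equation}

Equation~(\ref{symbol}) has the form of the confined-roton Hamiltonian of Ref.~\cite{JLS}, and we quantize it as was done there. For $\bk$ at polar angle $\theta$, the motion across the circle $k=k_0$ is an oscillator with levels
\begin{equation}
(2j+1)\,h\left[\alpha\lambda_0\left(\frac{\cos^2\theta}{\kappa_x^2}
+\frac{\sin^2\theta}{\kappa_y^2}\right)\right]^{1/2}.
\label{levels}
\end{equation}
The motion along the circle adds at most $O(h^{3/2})$ to the lowest level. Hence $\eta_R=\lambda_0+h(\sqrt{\alpha\lambda_0}/\kappa+\lambda_1)+o(h)$. We show below that metastability ends within $O(h^2)$ of $\eta_R$, so that
\begin{equation}
1-\frac{a_c}{\add}=5.175\,h^2+\left(\frac{4.23}{\kappa}-1.99\right)h^3+o(h^3).
\label{ac}
\end{equation}
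For a spherical trap of frequency $\omega_0$, with $D=N\add\sqrt{m\omega_0/\hbar}$, this is
\begin{equation}
\frac{a_c}{\add}=1-0.766\,D^{-2/5}-0.412\,D^{-3/5}+o(D^{-3/5}).
\label{sphere}
\end{equation}

We now turn to the shape of the condensate at the threshold, beginning with $\omega_x=\omega_y$. The angular momentum $s$ is then conserved, and the component of $\brho$ perpendicular to $\bk$ is $hs/k$. By reflection symmetry $\Lambda$ depends on $s$ only through the square of this component, whose coefficient is $\lambda_0/\kappa^2+o(1)$. The $j=0$ levels are thus
\begin{equation}
\Lambda_s=\eta_R+Bs^2[1+o(1)],\qquad B=\frac{\lambda_0h^2}{k_0^2\kappa^2}.
\label{split}
\end{equation}
The terms omitted from Eq.~(\ref{symbol}) may shift $\eta_R$ by more than $B$, but this shift is common to all $s$. We therefore measure $\eta$ from the exact $\eta_R$, writing $\eta=\eta_R+B\tau$.

Let $\bR=\brho/h$, ${\bf e}=(\cos\theta,\sin\theta)$, and let $\langle\cdot\rangle$ denote the average over $\theta$. A general real combination of the $j=0$ modes is $\sigma=\varphi(z)S(\bR)$, with
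\begin{gather}
S=-A_0\left\langle u(\theta)\,
e^{ik_0{\bf e}\cdot\bR-({\bf e}\cdot\bR)^2/2l^2}\right\rangle,\label{S}\\
u(\theta+\pi)=u(\theta)^*,\qquad
l=(\alpha/\lambda_0)^{1/4}(\kappa/h)^{1/2}.\nonumber
\end{gather}
The scale $A_0>0$ is fixed below. For $l\gg1$, Parseval's formula gives
\begin{equation}
\int S^2d^2R=\frac{\sqrt\pi\,l}{k_0}A_0^2\langle|u|^2\rangle .
\label{S2}
\end{equation}
In the integral of $S^3$ the envelopes can be set to one, which produces the factor $(2\pi)^2\delta^2[k_0({\bf e}_1+{\bf e}_2+{\bf e}_3)]$. For given ${\bf e}_1$ there are two solutions, each with Jacobian $\sqrt3k_0^2/2$. With $u_\pm(\theta)=u(\theta\pm2\pi/3)$ we get
\begin{equation}
\int S^3d^2R=-\frac{4A_0^3}{\sqrt3\,k_0^2}\langle uu_+u_-\rangle .
\label{S3}
\end{equation}

Since $F=fS$ and $\nabla_\bR^2S\simeq-k_0^2S$, the cubic term of Eq.~(\ref{dE}) is
\begin{equation}
-\frac{h^4I_{13}}{8}\int S|\nabla_\bR S|^2d^2R
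=-\frac{h^4k_0^2I_{13}}{16}\int S^3d^2R .
\label{cubic}
\end{equation}
Its coefficient cannot vanish, because $f>0$. We choose
\begin{equation}
A_0=4\sqrt{\frac\pi3}\,\frac{I_{22}\,lB}{I_{13}\,k_0}=1.17\,(h/\kappa)^{3/2}.
\end{equation}
Equations (\ref{dE}) and (\ref{split})--(\ref{cubic}) then combine into
\begin{gather}
E[n]-E[\nb]=\frac{\sqrt\pi\,h^4I_{22}\,lBA_0^2}{k_0}\,\big[{\cal F}+o(1)\big],\nonumber\\
{\cal F}[u]=\left\langle\tfrac12|u'|^2-\tfrac12\tau|u|^2+\tfrac13uu_+u_-\right\rangle .
\label{F}
\end{gather}
No trap parameter is left in ${\cal F}$.

The terms kept in Eq.~(\ref{F}) are of order $h^4A_0^3$. Those dropped are the following.

(i) The quartic term of Eq.~(\ref{dE}) and the response of the modes with a gap of order one contribute $h^4\int S^4d^2R\sim h^4A_0^4\ln l$.

(ii) A level $j\ge1$ of Eq.~(\ref{levels}) has a gap of order $jh$. Its squared coupling to $S^2$ is proportional to its normalized intensity on the axis, which is of order $1/(l\sqrt j)$ or zero. Eliminating these levels gives $h^4A_0^4(lh)^{-1}\sum_j j^{-3/2}$, a relative correction $O(h)$.

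(iii) In the healing layer $F=O(A_0h^{-1/3})\ll1$. The cubic term there is of order $h^4\nb F^3/h^{4/3}\sim h^5A_0^3$, again a relative correction $O(h)$.

(iv) Ripples produced at the rim must cross a region of width of order one in which $\lambda(k)/w^2>\eta$ for all real $k$. They are evanescent there, and the background is smooth on the scale $h$. The force on $u$ is thus smaller than any power of $h$, and matters only for equally small $|\tau|$.

It follows that the nondegenerate local minima of ${\cal F}$ give the metastable states of amplitude $O(A_0)$.

The local minima of ${\cal F}$ can be classified exactly. We first show that each of them is constant. A stationary point satisfies
\begin{equation}
u''(\theta)=-\tau u(\theta)+u(\theta+\pi/3)\,u(\theta-\pi/3).
\end{equation}
It is analytic in $\theta$. Indeed, by induction $\max|u^{(p)}|\le Y^{(p)}(0)$ for all $p$, where $Y$ is the analytic solution of $Y''=|\tau|Y+Y^2$ with $Y(0)=\max|u|$ and $Y'(0)=\max|u'|$.

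Let $u$ be a local minimum, $\tilde u$ any rotated copy of it, and $v=\tilde u-u$. The function ${\cal F}[u+tv]$ is a polynomial in $t$ of degree at most three. It has local minima at both $t=0$ and $t=1$, so it is constant. The Hessians at $u$ and $\tilde u$ are nonnegative and have zero expectation value in $v$, so both annihilate $v$. Subtracting these two equations gives $v_+v_-=0$, and analyticity forces $v=0$. Thus $u$ is invariant under all rotations.

The constant stationary points are $u=0$ and $u=\tau$. A perturbation $\sum_sv_se^{is\theta}$ has $v_{-s}=(-1)^sv_s^*$. To second order it changes ${\cal F}$ by
\begin{equation}
\frac12\sum_s\left[s^2-\tau+2u\cos\frac{\pi s}{3}\right]|v_s|^2 .
\end{equation}
Hence $u=0$ is a minimum for $\tau<0$ and unstable for $\tau>0$. For $u=\tau$ the bracket equals $\tau$, $1$, and $4-2\tau$ at $|s|=0$, $1$, and $2$, and it is at least $9-3\tau$ for $|s|\ge3$ and $\tau>0$. So $u=\tau$ is the only local minimum for $0<\tau<2$, and it is nondegenerate. For $\tau>2$ there is none.

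The softening of the radial roton at $\tau=0$ is therefore an exchange of stability. Metastability ends only at $\tau=2$, through an $s=\pm2$ mode. If $a_R$ denotes the scattering length at $\tau=0$, the new states occupy the window
\begin{equation}
a_c<a<a_R,\qquad \frac{a_R-a_c}{\add}\simeq6h^2B=3.58\,\frac{h^4}{\kappa^2}.
\label{window}
\end{equation}
For a spherical trap the last expression is $0.37\,D^{-4/5}$. By Eq.~(\ref{S}) the density in the window is
\begin{equation}
n\simeq\nb-1.17\,\tau\left(\frac h\kappa\right)^{3/2}\varphi(z)\,
J_0\!\left(\frac{k_0\rho}{h}\right)e^{-\rho^2/2h^2l^2}.
\label{profile}
\end{equation}

This modulation is small, but near the center it is steeper than the parabola beneath it. In the plane $z=0$, with $\xi=k_0\rho/h\ll l$,
\begin{equation}
\frac{\partial n}{\partial\xi}\simeq\frac{2h^2}{k_0^2\kappa^2}\,[QJ_1(\xi)-\xi],
\qquad Q=1.69\,\tau\sqrt{\frac\kappa h}.
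\end{equation}
For any fixed $\tau$ in the window, $Q\to\infty$ as $N\to\infty$. The center is a radial minimum once $Q>2$. Each period of $J_1$ yields one ring-shaped maximum for as long as $Q\sqrt{2/\pi\xi}>\xi$. The outermost ring has $\xi\sim h^{-1/3}\ll l$, so the envelope plays no role, and the number of rings is asymptotically
\begin{equation}
\frac{1}{2\pi}\left(\frac{2Q^2}{\pi}\right)^{1/3}\propto\tau^{2/3}N^{1/15}.
\label{rings}
\end{equation}
A Bessel profile sustained by a quadratic nonlinearity is known from the spots of the Swift-Hohenberg equation~\cite{LS}. Here it is the splitting (\ref{split}), caused by the trap, that makes such a profile stable.

Finally, let $\omega_x\ne\omega_y$ be fixed, so that $\kappa_x\ne\kappa_y$. Equation~(\ref{levels}) then confines $\bk$ to within an angle $h^{1/4}$ of the longer horizontal axis, say $x$. Three such wave vectors cannot sum to zero, so the cubic term drops out. The soft modes are stripes with a slowly varying amplitude $A$ and phase,
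\begin{equation}
\sigma=A\varphi(z)\cos(k_0x/h)+A^2\chi(z)\cos(2k_0x/h).
\end{equation}
No zeroth harmonic is needed, since $\lambda(k)$ diverges as $k\to0$. Averaging Eq.~(\ref{dE}) over a period gives a quartic energy $h^2GA^4$ per unit area, where $G$ is the minimum over $\chi$ of
\begin{equation}
\frac14\int\chi(L_{2k_0}-\lambda_0)\chi\,dz
-\frac{3k_0^2}{32}\int f^2\chi\,dz+\frac{k_0^2I_{14}}{64}.
\end{equation}
We use the identity
\begin{equation}
L_{2k_0}-\lambda_0=\frac{L_{k_0}-\lambda_0}{4}
+\frac{15k_0^2}{16(1-z^2)}-\frac{3\lambda_0}{4}
\end{equation}
and take $\chi=t\varphi f$. The first two integrals become $t^2W$ and $tI_{14}$, with
\begin{equation}
W=\frac{K}{4k_0^2}+\frac{15k_0^2I_{14}}{16}-\frac{3\lambda_0I_{24}}{4}=1.574 .
\end{equation}
Minimizing over $t$ and using $9k_0^2I_{14}/16=1.604$, we find
\begin{equation}
G\le\frac{k_0^2I_{14}}{64}\left(1-\frac{9k_0^2I_{14}}{16W}\right)<0 .
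\end{equation}
The reduced energy is a quadratic form plus a negative quartic term. Any nonzero stationary point of it is a maximum with respect to the overall amplitude. No metastable modulated state bifurcates, so $a_c=a_R$ and the cloud stays single-peaked up to the threshold. This concerns $N\to\infty$ and does not conflict with the finite-$N$ states of Ref.~\cite{Dutta}.

For chromium in the $150$~Hz spherical trap of Ref.~\cite{MMS}, $N=10^7$ gives $D=7.0\times10^3$ and $h/\kappa=0.14$. Equation~(\ref{sphere}) then gives $a_c\approx0.98\,\add$, whereas the Gaussian trial function, which cannot ripple, gave $0.95\,\add$. At leading order the window has a width of $3\times10^{-4}\add$. At its end the central density is lowered by about $13\%$ and there is one ring. The numerical solutions described in Ref.~\cite{MMS} for $N=3\times10^5$ lie outside the range of the expansion. There Eq.~(\ref{sphere}) would place the ripple threshold below the global collapse at $0.94\,\add$ that the Gaussian already captures.

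The reduction of Eq.~(\ref{E}) to Eq.~(\ref{F}) is a matched asymptotic expansion, with remainders estimated by their order in $h$ and not bounded rigorously. The classification of the minima of ${\cal F}$ is exact. We have not addressed states far from the Thomas-Fermi profile or corrections beyond mean-field theory. Nor have we determined the sign of the tiny force in (iv), which decides whether the two branches join smoothly at $\tau=0$ or are separated by a minute gap in $a$.

In conclusion, the threshold of a large dipolar condensate tends to the simple estimate $\add$ of Ref.~\cite{MMS}, at the rate given by Eq.~(\ref{ac}). Whether the condensate reaches it with a single peak is decided by the symmetry of the trap. If the trap is symmetric about the dipole axis, and in particular if it is spherical, the last metastable states are the ring states (\ref{profile}).

\end{document}
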